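\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\abs}[1]{\lvert #1\rvert}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title[The Freiman--Ruzsa theorem for function fields]{A short proof of the
polynomial Freiman--Ruzsa theorem for function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bloom deduced from the theorem of Gowers, Green, Manners, and Tao that a finite
set $A\subset\F_p[t]$ with $\abs{A+tA}\leq K\abs{A}$ lies in $K^{O(1)}$
translates of a progression of rank $O(\log K)$ and size at most
$K^{O(1)}\abs{A}$. We give a simpler deduction, valid over every finite field
and with slightly better bounds. The entropy calculus is replaced by one
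counting inequality, and the structure theorem for subspaces is proved by a
one-paragraph induction.

The same two steps give a short proof of Bloom's lower bound for sums of
transcendental dilates.
\end{abstract}

\maketitle

An inverse sumset theorem describes the finite sets that grow little under
addition. In a vector space over $\F_p$ such a set is covered by few cosets of a
subgroup, and Gowers, Green, Manners, and Tao \cite{GGMT1,GGMT2} proved Marton's
conjecture that `few' can be taken polynomial in the doubling constant.

This note concerns the corresponding theorem for the ring $\F_q[t]$, where
$q=p^r$ is a fixed prime power.\footnote{Constants implied by $O(\cdot)$, $\ll$,
and $\gg$ depend at most on $q$. We write $uA=\{ua:a\in A\}$, and
$\langle A\rangle$ for the $\F_q$-linear span of $A$.} Here growth is measured
by the size of $A+tA$, and the structured sets are built from intervals of
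polynomials.

\begin{definition}[Progressions]
For $n\geq 1$ let $[n]$ be the span of $1,t,\ldots,t^{n-1}$ over $\F_q$. A
\emph{progression of rank at most $d$} is a translate of a set
\[[n_1]x_1+\cdots+[n_d]x_d,\]
where $n_i\geq 1$ and $x_i\in\F_q[t]$. An empty sum is $\{0\}$.
\end{definition}

Bloom \cite{Bl} showed that, up to polynomial losses, progressions account for
every set with $A+tA$ small. Over a prime field his theorem reads as follows.

\begin{theorem}\label{th-prime}
Suppose that a finite non-empty $A\subset\F_p[t]$ satisfies
$\abs{A+A}\leq K_1\abs{A}$ and $\abs{A+tA}\leq K_2\abs{A}$, where
$K_1,K_2\geq 2$. Then there are a progression $P\subseteq\langle A\rangle$ of
rank $O(\log K_2)$ and sets $X\subset\F_p[t]$ and $X'\subseteq P$ such that
\[A\subseteq P+X,\qquad P\subseteq A-A+X',\]
and
\[K_2^{-O(1)}\abs{A}\leq\abs{P}\leq K_1^{O(1)}\abs{A},\qquad
\abs{X}\leq K_2^{O(1)},\qquad \abs{X'}\leq K_1^{O(1)}.\]
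\end{theorem}

Over a general finite field one must also control dilation by scalars. Fix a
basis $\Lambda$ of $\F_q$ over $\F_p$ with $1\in\Lambda$. We shall prove the
following.

\begin{theorem}\label{th-main}
Suppose that a finite non-empty $A\subset\F_q[t]$ satisfies
\[\abs{A+\lambda A}\leq K_1\abs{A}\quad(\lambda\in\Lambda)
\qquad\text{and}\qquad\abs{A+tA}\leq K_2\abs{A},\]
where $K_1,K_2\geq 2$. Then there are a progression
$P\subseteq\langle A\rangle$ of rank at most $\log_qK_2+O(\log K_1)$ and sets
$X\subset\F_q[t]$ and $X'\subseteq P$ such that
\[A\subseteq P+X,\qquad P\subseteq A-A+X',\]
and
\[K_1^{-O(1)}\abs{A}\leq\abs{P}\leq K_1^{O(1)}\abs{A},\qquad
\abs{X},\abs{X'}\leq K_1^{O(1)}.\]
\end{theorem}

This contains Bloom's general result \cite[Theorem 2]{Bl}. There the hypothesis
is imposed for all $\lambda\in\F_q$, the rank is $O(\log K_1K_2)$, and $K_1K_2$
takes the place of $K_1$ in the lower bound for $\abs{P}$ and the upper bound
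for $\abs{X}$.

It also contains Theorem~\ref{th-prime}. Pl\"unnecke's inequality (see
\cite[Section 6.5]{TV}) says that $\abs{A+C}\leq K\abs{C}$ implies
$\abs{A+A}\leq K^2\abs{C}$ for finite non-empty $A$ and $C$. Taking $C=tA$, we
may apply Theorem~\ref{th-main} with $\Lambda=\{1\}$ and with
$\min(K_1,K_2^2)$ in place of $K_1$.

As in \cite{Bl}, the starting point is Marton's conjecture. It is the only
result quoted in our proof of Theorem~\ref{th-main}, and we need only its
combinatorial form \cite[Theorem 1.1]{GGMT2}.

\begin{theorem}[Gowers--Green--Manners--Tao]\label{th-ggmt}
Let $A$ be a finite non-empty subset of an $\F_p$-vector space $G$, with
$\abs{A+A}\leq K\abs{A}$ and $K\geq 2$. Then $A$ is covered by $K^{O(1)}$ cosets
of a subgroup $H\leq G$ with $\abs{H}\leq\abs{A}$.
\end{theorem}

This says nothing about multiplication by $t$. The progression comes from the
next statement, which is equivalent to \cite[Theorem 3]{Bl} and is where the
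main work of that paper lies.

\begin{theorem}\label{th-space}
Let $V$ be a finite-dimensional $\F_q$-subspace of $\F_q[t]$, and let
$k=\dim(V+tV)-\dim V$. Then
\[V=[n_1]x_1+\cdots+[n_k]x_k\]
for some $n_1,\ldots,n_k\geq 1$ and $x_1,\ldots,x_k\in V$.
\end{theorem}

Bloom proves this by ordering a basis of $V$ by degree, and introducing a
stronger notion of rank in which the sum must be direct and the top degrees of
the summands must increase. He takes a maximal initial segment of the basis with
small strong rank, and extends it by an exchange argument. In
Section~\ref{sec-space} we instead pass to $\{x\in V:tx\in V\}$. The statement
then serves as its own inductive hypothesis, and there are no degrees to compare,
no generators to exchange, and no directness to verify.

\begin{remark}
This way of shrinking $V$ is not new. Bachoc, Serra, and Z\'emor
\cite[Lemma 4]{BSZ} treat the case $k=1$ by passing to $V\cap tV$, and our proof
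extends their induction to every $k$. The same step is the standard reduction of
a matrix pencil, which goes back to Wong \cite{Wo} (see Verdier \cite{Ve}), and
lengthening chains by induction is familiar from Filippov's proof of the Jordan
normal form \cite{Fi}.

The link with pencils was noticed by Sawin, who suggested deriving
Theorem~\ref{th-space} from the classification of representations of the
Kronecker quiver \cite[Remark 1]{Bl}. A proof of Kronecker's reduction over an
arbitrary field can be found in \cite[Section 4]{dSP}. That route requires one
to establish the classification and then exclude all but one family of blocks.
We use no classification theorem.
\end{remark}

The deduction of Theorem~\ref{th-main} also becomes simpler. In \cite{Bl} the
hypotheses are moved from $A$ to $H$ through entropic Ruzsa distances, these are
converted back into bounds on intersections, and $P$ is the intersection of the
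dilates $\lambda H$ and $\lambda tH$ with $\lambda\neq0$. We count the fibres of
one homomorphism, and take $P$ to be the span of $H$.

\begin{proof}[Proof of Theorem~\ref{th-main}]
Theorem~\ref{th-ggmt} gives a subgroup $H\leq\langle A\rangle$ with
$\abs{H}\leq\abs{A}$, and a set $X$ of size $L\leq K_1^{O(1)}$ with
$A\subseteq H+X$. For some $x\in X$ the set $B=(A-x)\cap H$ has size at least
$\abs{A}/L$.

Let $u\in\F_q[t]$. The map $(h,h')\mapsto h+uh'$ is a homomorphism from
$H\times H$ onto $H+uH$, so each of its fibres has size $\abs{H}^2/\abs{H+uH}$.
The set $B\times B$ meets $\abs{B+uB}\leq\abs{A+uA}$ of these fibres. Therefore
\begin{equation}\label{eq-transfer}
\frac{\abs{H+uH}}{\abs{H}}\leq\frac{\abs{H}\,\abs{A+uA}}{\abs{B}^2}
\leq L^2\,\frac{\abs{A+uA}}{\abs{A}}.
\end{equation}

Put $P=\langle H\rangle=\sum_{\lambda\in\Lambda}\lambda H$, so that
$P\subseteq\langle A\rangle$ and $A\subseteq P+X$. The quotient $P/H$ is the sum
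of the $r$ groups $(H+\lambda H)/H$, so by \eqref{eq-transfer} its order $M$ is
at most $(L^2K_1)^r=K_1^{O(1)}$. We have $\abs{A}/L\leq\abs{P}\leq M\abs{A}$,
which gives the bounds on $\abs{P}$. Moreover, $P+tP$ is covered by $M^2$
translates of $H+tH$, so \eqref{eq-transfer} with $u=t$ yields
\[\abs{P+tP}\leq M^2L^2K_2\abs{H}=ML^2K_2\abs{P}.\]
By Theorem~\ref{th-space}, $P$ is a progression of rank at most
$\log_q(ML^2K_2)=\log_qK_2+O(\log K_1)$.

We find $X'$ by Ruzsa's covering argument \cite{Ru}. Choose a maximal
$X'\subseteq P$ for which the sets $B+x'$ with $x'\in X'$ are disjoint. They all
lie in $P$, so $\abs{X'}\leq\abs{P}/\abs{B}\leq LM=K_1^{O(1)}$. By maximality,
for each $y\in P$ the set $B+y$ meets one of them, and hence
$y\in B-B+X'\subseteq A-A+X'$.
\end{proof}

Section~\ref{sec-space} completes the proof. The other two sections are
supplements: Section~\ref{sec-dilates} treats transcendental dilates, and
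Section~\ref{sec-marton} shows that Theorem~\ref{th-prime} in turn implies
Theorem~\ref{th-ggmt}, so that an input of this strength cannot be avoided.

\section{Proof of Theorem~\ref{th-space}}\label{sec-space}

The idea is that passing from $V$ to $\{x\in V:tx\in V\}$ should shorten every
interval by one, with those of length one disappearing. To recover $V$ we
lengthen the survivors and then supply the missing intervals of length one.

\begin{proof}[Proof of Theorem~\ref{th-space}]
We argue by induction on $\dim V$, the space $\{0\}$ being the empty sum. Let
$V\neq\{0\}$ and put
\[W=\{x\in V:tx\in V\}.\]
This is the kernel of the surjection $V\to(V+tV)/V$ given by $x\mapsto tx+V$, so
$\dim V=\dim W+k$. Also $W\neq V$, since otherwise any non-zero $x\in V$ would
give infinitely many linearly independent elements $x,tx,t^2x,\ldots$ of $V$.
Writing $\dim(W+tW)=\dim W+m$, we have by induction
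\[W=[n_1]x_1+\cdots+[n_m]x_m,\]
and hence, as $[n]+t[n]=[n+1]$,
\[W+tW=[n_1+1]x_1+\cdots+[n_m+1]x_m.\]
By the definition of $W$ this is a subspace of $V$, and its codimension is
$k-m$. If $x_{m+1},\ldots,x_k$ is a basis of a complement, then
\[V=[n_1+1]x_1+\cdots+[n_m+1]x_m+[1]x_{m+1}+\cdots+[1]x_k.\qedhere\]
\end{proof}

The proof applies unchanged when $V$ lies in any extension field of $\F_q$ and
$t$ is any element of that field transcendental over $\F_q$.

\section{Transcendental dilates}\label{sec-dilates}

Konyagin and {\L}aba \cite{KL} studied how small $A+\xi A$ can be when
$A\subset\mathbb{R}$ and $\xi$ is transcendental. Sanders \cite{Sa}, following
an idea of Bourgain, attacked the problem with inverse sumset theorems, and
Conlon and Lim \cite{CL} obtained a lower bound of the optimal shape. Bloom
\cite[Theorem 4]{Bl} proved the following analogue, which he states for the
field $\F_p(\!(t^{-1})\!)$.

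\begin{theorem}
Let $A$ be a finite non-empty subset of a field of characteristic $p$, and let
$\xi_1,\xi_2$ be elements of this field that are algebraically independent over
$\F_p$. If $\abs{A+\xi_iA}\leq K_i\abs{A}$ and $K_i\geq2$ for $i=1,2$, then
\[\log\abs{A}\ll(\log K_1)(\log K_2).\]
\end{theorem}

Like Sanders and Bloom, we compare the growth of a long interval with that of a
set containing it. By working with the subgroup $H$ throughout, we avoid having
to model $A$ in a polynomial ring, and the iterated sumset estimates become a
dimension count.

\begin{proof}
By symmetry assume $K_1\leq K_2$. Pl\"unnecke's inequality gives
$\abs{A+A}\leq K_1^2\abs{A}$, so by Theorem~\ref{th-ggmt} the set $A$ is covered
by $L\leq K_1^{O(1)}$ cosets of an $\F_p$-subspace $H$ with
$\abs{H}\leq\abs{A}$. The derivation of \eqref{eq-transfer} is valid for every
$u$ in the field, and so
\[k_i:=\dim(H+\xi_iH)-\dim H\leq\log_p(L^2K_i)\ll\log K_i.\]
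By Theorem~\ref{th-space}, with $\xi_2$ in place of $t$, the space $H$ is a sum
of $k_2$ subspaces, each contained in a dilate of $\F_p[\xi_2]$. Let $Q$ be one
of them, and write $H+\xi_1H=H+Z$ with $\dim Z=k_1$. Induction on $l\geq1$ gives
\[\sum_{j=0}^{l}\xi_1^jQ\subseteq\sum_{j=0}^{l}\xi_1^jH
=H+\sum_{j=0}^{l-1}\xi_1^jZ.\]
The sum on the left is direct by algebraic independence, so
$(l+1)\dim Q\leq\dim H+lk_1$. Letting $l\to\infty$ shows that $\dim Q\leq k_1$.
Thus $\dim H\leq k_1k_2$, and the result follows from
$\abs{A}\leq Lp^{k_1k_2}$.
\end{proof}

\section{The role of Marton's conjecture}\label{sec-marton}

Since a bound on $\abs{A+tA}$ is more restrictive than a bound on $\abs{A+A}$,
one might hope that Theorem~\ref{th-prime} is easier than
Theorem~\ref{th-ggmt}. The tensor power trick shows that it is not.

\begin{proof}[Deduction of Theorem~\ref{th-ggmt} from Theorem~\ref{th-prime}]
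Let $S\subseteq G$ be finite and non-empty, with $\abs{S+S}\leq K\abs{S}$ and
$K\geq 2$. We may assume that $G$ is finite. Choose $m\geq1$ with
$K^m\geq\abs{S}$, and identify $G$ with a subspace of $\F_p[t^{m+1}]$, so that
the sum $G+tG+\cdots+t^mG$ is direct. Then $A=S+tS+\cdots+t^{m-1}S$ is a copy of
$S^m\subseteq G^m$, and
\[\abs{A+A}\leq K^m\abs{A},\qquad
\abs{A+tA}=\abs{S}^2\abs{S+S}^{m-1}\leq K^{2m}\abs{A}.\]
A progression is a coset of a subgroup. Theorem~\ref{th-prime} therefore gives,
for some $C=O(1)$, a subgroup $P\leq G^m$ with $\abs{P}\leq K^{Cm}\abs{S}^m$,
one of whose cosets contains at least $K^{-Cm}\abs{S}^m$ points of $S^m$.

Let $H_i\leq G$ consist of the $i$th coordinates of those elements of $P$ whose
first $i-1$ coordinates vanish, so that $\abs{P}=\prod_i\abs{H_i}$. Let $s_i$ be
the largest number of points of $S$ in a coset of $H_i$. Within a coset of $P$,
fixing the first $i-1$ coordinates confines the $i$th to a coset of $H_i$. Hence
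$\prod_is_i\geq K^{-Cm}\abs{S}^m$, and
\[\prod_{i=1}^m\frac{s_i^2}{\abs{S}\,\abs{H_i}}\geq K^{-3Cm}.\]
Fix $i$ for which the corresponding factor is at least $K^{-3C}$. As
$s_i\leq\min(\abs{S},\abs{H_i})$, we get $s_i\geq K^{-3C}\abs{S}$ and
$\abs{H_i}\leq K^{3C}\abs{S}$. If $S$ meets $N$ cosets of $H_i$ then
$\abs{S+S}\geq Ns_i$, so $N\leq K^{3C+1}$. Finally, $H_i$ has a subgroup of size
at most $\abs{S}$ and index at most $pK^{3C}$, and $K^{O(1)}$ cosets of this
subgroup cover $S$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BSZ} C. Bachoc, O. Serra, and G. Z\'emor,
\emph{An analogue of Vosper's theorem for extension fields},
Math. Proc. Cambridge Philos. Soc. \textbf{163} (2017), 423--452;
arXiv:1501.00602.

\bibitem{Bl} T. F. Bloom,
\emph{A polynomial Freiman-Ruzsa inverse theorem for function fields},
Discrete Analysis 2025:24, 11 pp.; arXiv:2501.11580.

\bibitem{CL} D. Conlon and J. Lim,
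\emph{Sums of transcendental dilates},
Bull. London Math. Soc. \textbf{55} (2023), 2400--2406.

\bibitem{Fi} A. F. Filippov,
\emph{A short proof of the theorem on the reduction of a matrix to Jordan form},
Moscow Univ. Math. Bull. \textbf{26} (1971), 70--71.

\bibitem{GGMT1} W. T. Gowers, B. Green, F. Manners, and T. Tao,
\emph{On a conjecture of Marton},
Ann. of Math. (2) \textbf{201} (2025), 515--549.

\bibitem{GGMT2} W. T. Gowers, B. Green, F. Manners, and T. Tao,
\emph{Marton's conjecture in abelian groups with bounded torsion},
arXiv:2404.02244.

\bibitem{KL} S. Konyagin and I. {\L}aba,
\emph{Distance sets of well-distributed planar sets for polygonal norms},
Israel J. Math. \textbf{152} (2006), 157--179.

\bibitem{Ru} I. Z. Ruzsa,
\emph{An analog of Freiman's theorem in groups},
Ast\'erisque \textbf{258} (1999), 323--326.

\bibitem{Sa} T. Sanders,
\emph{Appendix to `Roth's theorem on progressions revisited' by J. Bourgain},
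J. Anal. Math. \textbf{104} (2008), 193--206.

\bibitem{dSP} C. de Seguins Pazzis,
\emph{Invariance of simultaneous similarity and equivalence of matrices under
extension of the ground field}, arXiv:0902.4528.

\bibitem{TV} T. Tao and V. Vu,
\emph{Additive Combinatorics}, Cambridge University Press, 2006.

\bibitem{Ve} O. Verdier,
\emph{Reduction and normal forms of matrix pencils}, arXiv:1205.1138.

\bibitem{Wo} K.-T. Wong,
\emph{The eigenvalue problem $\lambda Tx+Sx$},
J. Differential Equations \textbf{16} (1974), 270--280.

\end{thebibliography}

\end{document}
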